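\documentclass[leqno, a4paper, 12pt]{article}

\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}

\newcommand\bG{{\mathbb G}}
\newcommand\bP{{\mathbb P}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\bPic{{\bf Pic}}
\newcommand\cD{{\mathcal D}}
\newcommand\cH{{\mathcal H}}
\newcommand\cI{{\mathcal I}}
\newcommand\cK{{\mathcal K}}
\newcommand\cL{{\mathcal L}}
\newcommand\cN{{\mathcal N}}
\newcommand\cO{{\mathcal O}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fm{\mathfrak{m}}
\newcommand\fn{\mathfrak{n}}
\newcommand\fr{\mathfrak{r}}
\newcommand\fA{\mathfrak{A}}
\newcommand\fS{\mathfrak{S}}
\newcommand\wD{\widehat{D}}
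\newcommand\wW{\widehat{W}}
\newcommand\red{{\rm red}}
\newcommand\Coker{{\rm Coker}}
\newcommand\End{{\rm End}}
\newcommand\GL{{\rm GL}}
\newcommand\Hom{{\rm Hom}}
\newcommand\Kern{{\rm Ker}}
\newcommand\Lie{{\rm Lie}}
\newcommand\Mat{{\rm M}}
\newcommand\Pic{{\rm Pic}}
\newcommand\Spec{{\rm Spec}}

\title{Which group schemes are Picard schemes\\ of smooth families?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the group schemes over a henselian noetherian local ring
that occur as the torsion component $\bPic^{\tau}$ of the Picard scheme
of a smooth projective family: they are exactly the kernels of
homomorphisms of abelian schemes. These group schemes need not be flat,
and the base may be non-reduced, of any dimension and of any
characteristic. Each of them is obtained from a family of surfaces.
\end{abstract}

\section{Introduction and statement of the main results}
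\label{sec:int}

By a \emph{smooth family} over a noetherian scheme $S$, we mean a smooth
projective $S$-scheme $X$ with geometrically connected fibers. The
numerically trivial invertible sheaves on these fibers are parameterized
by a projective group scheme $\bPic^{\tau}_{X/S}$, which is open and
closed in the Picard scheme (see \cite{FGA,Kleiman}). In characteristic
$0$, it is an extension of a finite \'etale group scheme by an abelian
scheme. In general its fibers may be non-reduced, by examples of Igusa
and Serre \cite{Igusa,Serre}, and it may fail to be flat, by examples of
Mumford and Raynaud (see \cite{FGA,Raynaud}).

In \cite{Brion}, Brion asked which algebraic groups are Picard varieties.
Over an arbitrary base, he constructed singular families for which
$\bPic^0$ is a prescribed extension of an abelian scheme by the product
of a vector group and a quasi-split torus. Here we answer the
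corresponding question for smooth families, locally on an arbitrary
base. The difficulty now lies in the lack of flatness, and the answer
includes a structure theorem for $\bPic^{\tau}$. All abelian schemes in
this article are understood to be projective.

\begin{theorem}\label{thm:main}
Let $S$ be the spectrum of a henselian noetherian local ring. The
following conditions are equivalent for an $S$-group scheme $P$:

\smallskip

\noindent
{\rm (i)} $P \cong \bPic^{\tau}_{X/S}$ for some smooth family $X$.

\smallskip

\noindent
{\rm (ii)} $P$ is the kernel of a homomorphism of abelian schemes.

\smallskip

\noindent
{\rm (iii)} $P$ is the fixed point scheme of a finite group acting on an
abelian scheme by group automorphisms.

\smallskip

\noindent
When they hold, $X$ may be taken of any relative dimension $n \geq 2$.
\end{theorem}

By a limit argument, it follows that $\bPic^{\tau}$ of a smooth family
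over any noetherian base is, \'etale locally, the kernel of a
homomorphism of abelian schemes. Also, the finite group schemes that
occur are exactly the kernels of homomorphisms of finite flat commutative
group schemes (Corollary \ref{cor:fin}). The proof shows that $X$ may
alternatively be taken to be the quotient of the product of an abelian
scheme and a complete intersection by a free action of a finite group.
Thus, constructions of the type used by Igusa and Serre account locally
for every pathology of $\bPic^{\tau}$ in smooth families.

Over a field, the implication (i)$\Rightarrow$(ii) is easy: one embeds
$P$ in the Jacobian $J$ of a curve on $X$, and forms $J/P$. The embedding
still exists over $S$, but the quotient is not representable when $P$ is
not flat. In fact, a closed subgroup scheme of an abelian scheme need not
satisfy (ii), already over a discrete valuation ring (Examples
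\ref{ex:cyc}).

Our substitute for $J/P$ comes from the obstruction to extending
invertible sheaves from the curve to $X$. When $X$ is a family of
surfaces, this obstruction is a homomorphism with values in a formal Lie
group $E$. But $E$ may have infinite height, and the homomorphism has no
reason to have a flat image. We therefore change the group law of $E$
while keeping the kernel fixed, by means of the following result.

\begin{theorem}\label{thm:formal}
Let $R$ be a complete noetherian local ring with perfect residue field of
characteristic $p > 0$. Let $\varphi : G \to E$ be a homomorphism from a
finite flat commutative group scheme to a commutative formal Lie group
over $R$. Then there exist a $p$-divisible formal Lie group $E'$ of the
same dimension as $E$, and a homomorphism $\varphi' : G \to E'$, such
that $\Kern(\varphi') = \Kern(\varphi)$. In particular, $\Kern(\varphi)$
is the kernel of a homomorphism from $G$ to a finite flat commutative
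group scheme.
\end{theorem}

The closest earlier work is that of Raynaud \cite{Raynaud}. Over a
discrete valuation ring of mixed characteristic and ramification index
$e < p-1$, he proved that $\bPic^{\tau}$ of a smooth family is flat. For
larger $e$, he obtained non-flat examples by applying the Godeaux--Serre
construction to finite flat group schemes. The use of cohomology with
coefficients in a formal group goes back to that article and to Artin and
Mazur \cite{AM}, and Subsection \ref{subsec:quot} below follows the
Godeaux--Serre method. Li and Liu \cite{LL} revisited Raynaud's results
via prismatic cohomology, and related them to his prolongation theorem
for finite flat group schemes. Over general $p$-adic bases, Madapusi and
Mondal \cite{MM} classified finite flat group schemes and proved
representability results for their cohomology in smooth families. The
flatness of kernels of homomorphisms of abelian schemes is studied in
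\cite{ACW}. To our knowledge, no description of the class of all the
group schemes $\bPic^{\tau}_{X/S}$ was available.

Section \ref{sec:fam} contains preliminary results on hypersurface
sections and abelian schemes. Theorem \ref{thm:formal} is proved in
Section \ref{sec:for} by a computation with Witt vectors, and the
implication (i)$\Rightarrow$(ii) is deduced from it in Section
\ref{sec:ker}. In Section \ref{sec:real}, we pass from kernels to fixed
point schemes by using congruences between integral representations of
symmetric groups, and then to smooth families; this completes the proof
of Theorem \ref{thm:main}.

\section{Smooth families and abelian schemes}
\label{sec:fam}

\subsection{Hypersurface sections}
\label{subsec:hyp}

From now on, $S = \Spec(R)$ for a noetherian local ring $R$ with maximal
ideal $\fm$ and residue field $k$. The closed fiber of an $S$-scheme $X$
is denoted by $X_0$. Group schemes and formal groups are commutative,
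except for the abstract finite groups that act on them. For the existence
and projectivity of $\bPic^{\tau}$, and its compatibility with base
change, we refer to \cite[\S\S 9.4, 9.6]{Kleiman}.

Let $X$ be a smooth family of relative dimension $n \geq 2$. We say that
a relative effective divisor $Y \subset X$ is \emph{admissible} if $Y$ is
a smooth family, $H^i(X_s,\cO(-Y_s)) = 0$ for all $i < n$ and all points
$s$ of the base, and the restriction map
\[ \rho : \bPic^{\tau}_{X/S} \longrightarrow \bPic^{\tau}_{Y/S} \]
is a closed immersion. This notion makes sense over any noetherian base,
and is stable under base change.

\begin{lemma}\label{lem:lef}
There exists an admissible divisor $Y \subset X$. If $n \geq 3$, it may
be chosen so that $\rho$ is an isomorphism.
\end{lemma}

\begin{proof}
Choose a smooth hypersurface section $Y_0 \subset X_0$ of large degree
(using \cite{Poonen} if $k$ is finite). Lifting its equation yields a
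smooth family $Y \subset X$. The required vanishing holds on $X_0$ by
Serre duality and Serre vanishing, and on all fibers by semicontinuity.

The numerically trivial invertible sheaves $\cL$ on $X_{\bar k}$ form a
bounded family. So we may also assume that $H^1(X_{\bar k},\cL(-Y)) = 0$
for all of them. If $\cL$ is trivial on $Y_{\bar k}$, it then has a
nonzero section, and hence is trivial. Thus, $\rho_0$ is injective on
$\bar k$-points. It is injective on Lie algebras, since
$H^1(X_0,\cO(-Y_0)) = 0$. Hence $\rho_0$ is a closed immersion, and so is
$\rho$ by properness.

Let $n \geq 3$. We use the Lefschetz theorem for $\bPic^{\tau}$ over a
field: for a smooth projective variety of dimension at least $3$,
restriction to a smooth hypersurface section of sufficiently large degree
is an isomorphism on $\bPic^{\tau}$ (\cite[Thm.~1.1.6]{CZ}; see also
\cite{Langer}). So $\rho_0$ is an isomorphism. Moreover, the map
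$H^i(X_0,\cO) \to H^i(Y_0,\cO)$ is bijective for $i = 1$ and injective
for $i = 2$. As these are the tangent and obstruction spaces for
deformations of invertible sheaves, $\rho$ is \'etale along the closed
fiber. Since both group schemes are proper over $S$, it follows that
$\rho$ is an isomorphism.
\end{proof}

\subsection{Homomorphisms of abelian schemes}
\label{subsec:hom}

We shall freely use rigidity \cite[\S 6.1]{GIT}: a morphism of abelian
schemes which preserves the zero sections is a homomorphism, and over a
connected base it is determined by any one of its fibers.

\begin{lemma}\label{lem:inv}
Let $v : A \to B$ be a homomorphism of abelian schemes over $S$. Then
there exist a homomorphism $w : B \to A$ and an integer $N \geq 2$ such
that $vwv = Nv$. If $v$ is surjective, then $vw = N$.
\end{lemma}

\begin{proof}
Choose polarizations of $A$ and $B$, and denote by $\dagger$ the
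corresponding adjunction on homomorphisms up to isogeny. Let
$t := v v^{\dagger} \in \End(B) \otimes \bQ$. By the positivity of the
Rosati involution on the closed fiber, $u u^{\dagger} = 0$ implies
$u = 0$. So the finite-dimensional algebra $\bQ[t]$, which consists of
self-adjoint elements, is reduced. Hence $t^2 t' = t$ for some
$t' \in \bQ[t]$. Then $u := (1 - tt')v$ satisfies $u u^{\dagger} = 0$, so
that $v v^{\dagger} t' v = v$. We take $w := N v^{\dagger} t'$, where $N$
clears the denominators. The last assertion follows from
$(vw - N)v = 0$.
\end{proof}

By a theorem of Raynaud \cite[Thm.~3.1.1]{BBM}, every finite flat group
scheme over $S$ is a closed subgroup scheme of a (projective) abelian
scheme. This has the following consequence.

\begin{lemma}\label{lem:push}
Let $G$ be a finite flat subgroup scheme of an abelian scheme $A$, and
$\varphi : G \to H$ a homomorphism to a finite flat group scheme. Then
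$\Kern(\varphi)$ is the kernel of a homomorphism from $A$ to an abelian
scheme.
\end{lemma}

\begin{proof}
Embed $H$ in an abelian scheme $A'$, and let $B$ be the quotient of
$A \times_S A'$ by the graph of $\varphi$. This graph is finite and flat,
so $B$ is an abelian scheme. The map $A \to B$ induced by
$x \mapsto (x,0)$ has kernel $\Kern(\varphi)$.
\end{proof}

\section{Homomorphisms to formal groups}
\label{sec:for}

\subsection{Formal groups and Witt vectors}
\label{subsec:witt}

In this section, $R$ is complete and $k$ is perfect of characteristic
$p > 0$. As in \cite{Zink}, we view formal Lie groups as functors on
nilpotent (non-unital) $R$-algebras $\cN$.

We denote by $W$ the ring of $p$-typical Witt vectors, by $F$ and $V$ its
Frobenius and Verschiebung, and by $[a]$ the Teichm\"uller representative
of $a$. Recall that $FV = p$. Also, the $i$th component of $Fx$ is a
polynomial without constant term in the components of $x$, congruent to
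$x_i^p$ modulo $p$. Hence we have for any ideal $\fa$ of any ring
\begin{equation}\label{eqn:frob}
F\, W(\fa) \subset W(p \fa + \fa^p).
\end{equation}

Let $\wW(\cN)$ be the $W(R)$-module of Witt vectors with components in
$\cN$, almost all zero. The functor $\wW$ is exact, and each element of
$\wW(\cN)$ is killed by a power of $F$. So $\wW(\cN)$ is a module over
the ring
\[ \cD := \Big\{ \sum_{n \geq 0} \xi_n F^n \ \Big|\ \xi_n \in W(R) \Big\},
\qquad F \xi = F(\xi) F. \]
The map $W(R) \to k$ induces a surjection $c \mapsto \bar c$ from $\cD$
to the twisted power series ring $k[[F]]$. Since $k$ is perfect, $k[[F]]$
is a (non-commutative) discrete valuation ring with uniformizer $F$.
Thus, every square matrix over $k[[F]]$ can be written as
$U_1 \Delta U_2$, where $U_1,U_2$ are invertible, and $\Delta$ is
diagonal with entries $0$ or powers of $F$. We say that the matrix is
\emph{non-degenerate} if no diagonal entry of $\Delta$ is $0$.

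For any matrix $c \in \Mat_m(\cD)$, we set
\[ E_c(\cN) := \Coker \big( V - c : \wW(\cN)^m \longrightarrow
\wW(\cN)^m \big). \]
The next lemma is the part of Cartier theory that we need.

\begin{lemma}\label{lem:car}
{\rm (i)} The map $V - c$ is injective, and $x \mapsto [x]$ induces a
bijection $\cN^m \to E_c(\cN)$. Thus, $E_c$ is a formal Lie group of
dimension $m$, equipped with coordinates.

\smallskip

\noindent
{\rm (ii)} Every formal Lie group of dimension $m$ over $R$ is isomorphic
to some $E_c$.

\smallskip

\noindent
{\rm (iii)} If $\bar c$ is non-degenerate, then $E_c$ is $p$-divisible;
in particular, the kernels $E_c[p^r]$ are finite flat group schemes.
\end{lemma}

\begin{proof}
(i) If $\cN^2 = 0$, then $\wW(\cN)^m = \bigoplus_i V^i[\cN^m]$ and $c$
preserves the increasing filtration by the partial sums. This yields the
assertion in that case. The general case follows by induction on the
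order of nilpotency, as $\wW$ is exact.

(ii) By \cite[Chap.~IV]{Zink}, a formal Lie group $E$ is recovered from
its Cartier module $M$ as $E(\cN) = \wW(\cN) \otimes M$, the tensor
product being taken over the Cartier ring. Moreover, $M$ has a
presentation with generators $\gamma_1,\ldots,\gamma_m$ and structure
equations
\[ F \gamma_i = \sum_{n \geq 0} \sum_{j=1}^m V^n \xi_{n,j,i} \gamma_j,
\qquad \xi_{n,j,i} \in W(R), \]
and any such equations define the Cartier module of a formal Lie group.
The elements $F$, $V$ of the Cartier ring act on the right on $\wW(\cN)$
via $V$, $F$ respectively. Hence $E \cong E_c$, where
$c_{j,i} = \sum_n \xi_{n,j,i} F^n$.

(iii) Let $M$ now be the Cartier module of $E_c \otimes_R k$. By the
structure equations, $M/FM$ is the $k[[V]]$-module presented by the
matrix obtained from $\bar c$ by transposing and replacing each $aF^n$
with $V^n a$. So $M/FM$ has finite length. As $M/VM$ has finite length
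and $p = VF$ on $M$, the same holds for $M/pM$. Thus, $E_c \otimes_R k$
has finite height. Since $R$ is complete, multiplication by $p$ on $E_c$
is then finite and flat.
\end{proof}

Next, let $\Lambda$ be a finite $R$-algebra with Jacobson radical $\fr$.
For any ideal $\fa \subset \fr$, we set
$\wW(\fa) := \varprojlim \wW((\fa + \fr^n)/\fr^n)$. This is the group of
Witt vectors whose components lie in $\fa$ and tend to $0$; it is a
$\cD$-module, stable under $V$. We define $E_c(\fr)$ similarly. Passing
to the limit in Lemma \ref{lem:car} (i), we see that every element of
$\wW(\fr)^m$ can be written uniquely as
\begin{equation}\label{eqn:normal}
[x] + (V - c)y, \qquad x \in \fr^m, \quad y \in \wW(\fr)^m,
\end{equation}
where $\fr^m$ stands here for the set of $m$-tuples. This decomposition
is functorial in $\Lambda$.

When $\Lambda = \cO(G)$ for a finite flat group scheme $G$, we write
$\partial := \mu^* - p_1^* - p_2^*$, where
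$\mu, p_1, p_2 : G \times_S G \to G$ are the addition and the
projections. Note that $\partial$ is $\cD$-linear on Witt vectors, and
commutes with $V$. A \emph{homomorphism} $G \to E_c$ is an element
$\varphi \in E_c(\fr)$ such that $\partial \varphi = 0$; we do not assume
that $G$ is connected. Its \emph{kernel} is the closed subgroup scheme of
$G$ defined by the coordinates $\varphi_1,\ldots,\varphi_m \in \fr$ of
$\varphi$.

\subsection{Changing the group law}
\label{subsec:law}

We first obtain two finiteness properties of the Frobenius.

\begin{lemma}\label{lem:fin}
Let $\Lambda$ be a finite $R$-algebra with radical $\fr$, and $q = p^r$.

\smallskip

\noindent
{\rm (i)} There exists $n \geq 1$ such that $F^n \xi = 0$ for all
$\xi \in W(\Lambda)$ satisfying $q \xi = 0$.

\smallskip

\noindent
{\rm (ii)} Let $\fa \subset \fr$ be an ideal, and $h \in \wW(\fa)^m$.
Then there exists a monic polynomial $\delta \in W(R)[F]$ such that
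$\delta h \in q \wW(\fa)^m$.
\end{lemma}

\begin{proof}
(i) Let $\fn$ be the ideal of those elements of $\sqrt{p\Lambda}$ that
are killed by a power of $p$. It is nilpotent and killed by a power of
$p$, since $\Lambda$ is noetherian. The rings $W(\Lambda[1/p])$ and
$W(\Lambda/\sqrt{p\Lambda})$ have no $p$-torsion. So $q\xi = 0$ implies
that $\xi \in W(\fn)$. By (\ref{eqn:frob}), we have
$F^n W(\fn) \subset W((p\Lambda + \fn)^n \fn)$, and this vanishes for
$n \gg 0$.

(ii) We claim that the $W(R)$-module
\[ Q := \wW(\fa)/\big(V^r \wW(\fa) + q \wW(\fa)\big) \]
is noetherian. Indeed, $V^i\wW(\fa)/V^{i+1}\wW(\fa)$ is isomorphic to
$\fa$, on which $\xi \in W(R)$ acts via its $i$th ghost component; the
latter is congruent to $\xi_0^{p^i}$ modulo $p$. So $Q$ has a finite
filtration whose subquotients are quotients of the modules
$p^j\fa/p^{j+1}\fa$, with $\xi$ acting via $\xi_0^{p^i}$ (where
$i,j < r$). The Frobenius endomorphism of $R/pR$ is finite, because $R$
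is complete and $k$ is perfect. Hence these modules are noetherian, which
proves the claim.

Consequently, the submodules of $Q^m$ generated by $h, Fh, \ldots, F^l h$
stabilize as $l$ increases. This yields a relation
\[ F^l h = \sum_{i < l} \xi_i F^i h + V^r a + q b, \qquad
\xi_i \in W(R), \quad a,b \in \wW(\fa)^m. \]
Then $\delta := F^r (F^l - \sum_{i < l} \xi_i F^i)$ is monic, and
$\delta h = q(a + F^r b)$.
\end{proof}

\medskip

\noindent
{\sc Proof of Theorem \ref{thm:formal}}.
The prime-to-$p$ part of $G$ is a direct factor, killed by $\varphi$. So
we may assume that $G$ is killed by $q = p^r$. By Lemma \ref{lem:car}, we
may also assume that $E = E_c$. Let $\fr$, $\fr_2$ be the radicals of
$\cO(G)$, $\cO(G \times_S G)$. Let
$\fa := (\varphi_1,\ldots,\varphi_m) \subset \fr$ be the ideal of
$\Kern(\varphi)$, and $[\varphi] := ([\varphi_1],\ldots,[\varphi_m])$.

Since $\partial \varphi = 0$ and $q \varphi = 0$ in $E_c$, there exist
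$y \in \wW(\fr_2)^m$ and $h \in \wW(\fr)^m$ such that
\[ \partial [\varphi] = (V - c) y, \qquad q [\varphi] = (V - c) h. \]
As $V - c$ is injective, we have $\partial h = q y$. Reducing the second
equation modulo $\fa$ and using injectivity again, we see that
$h \in \wW(\fa)^m$.

By Lemma \ref{lem:fin} (ii), we have $\delta h = q h'$ for some monic
$\delta$ and some $h' \in \wW(\fa)^m$. Then
\[ q(\delta y - \partial h') = \delta \partial h - \partial \delta h = 0. \]
By Lemma \ref{lem:fin} (i) applied to $\cO(G \times_S G)$, there exists
$n \geq 1$ such that $F^n \delta y = \partial F^n h'$. Set
$\delta' := F^n \delta$ and $g := F^n h'$. In view of (\ref{eqn:frob}),
we obtain
\begin{equation}\label{eqn:key}
\delta' y = \partial g, \qquad g \in \wW(\fr \fa)^m.
\end{equation}

Since $\delta'$ is monic, its image in $k[[F]]$ is the product of a unit
and a power $F^a$. So the matrices $\bar U \bar\delta'$, where
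$U \in \Mat_m(\cD)$, form the two-sided ideal $\Mat_m(k[[F]]) F^a$. Write
$\bar c = U_1 \Delta U_2$ as in Subsection \ref{subsec:witt}. Replacing
the zeros on the diagonal of $\Delta$ with $F^a$ changes $\bar c$ by an
element of that ideal. We may therefore choose $U$ such that
\[ c' := c + U \delta' \]
has non-degenerate reduction. Then $E' := E_{c'}$ is $p$-divisible by
Lemma \ref{lem:car} (iii).

Now let $z := [\varphi] - U g \in \wW(\fr)^m$. By (\ref{eqn:key}),
\[ \partial z = (V - c) y - U \delta' y = (V - c') y. \]
Hence the class of $z$ in $E'(\fr)$ is a homomorphism
$\varphi' : G \to E'$. Moreover, $z$ and $[\varphi]$ have the same image
over $\cO(G)/\fr\fa$. By the uniqueness of the decomposition
(\ref{eqn:normal}) for $c'$, the coordinates of $\varphi'$ satisfy
$\varphi'_i \equiv \varphi_i$ modulo $\fr\fa$. So they generate $\fa$ by
Nakayama's lemma, that is, $\Kern(\varphi') = \Kern(\varphi)$. Finally,
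$\varphi'$ factors through the finite flat group scheme $E'[q]$.
\qed

\section{Picard schemes as kernels}
\label{sec:ker}

\subsection{The obstruction homomorphism}
\label{subsec:obs}

In this subsection and the next one, we assume that $R$ is complete, and
$k$ is algebraically closed of characteristic $p > 0$. We fix a smooth
family $X$ of relative dimension $2$ and an admissible divisor
$C \subset X$, with ideal sheaf $\cI$. We view
$P := \bPic^{\tau}_{X/S}$ as a closed subgroup scheme of the Jacobian
$J := \bPic^{\tau}_{C/S}$. Both $X$ and $C$ have sections, so all points
of their Picard schemes are represented by invertible sheaves.

For a nilpotent $R$-algebra $\cN$, consider the Zariski sheaf of
multiplicative groups $1 + \cI \otimes_R \cN$ on $X$, and set
\[ E(\cN) := H^2(X, 1 + \cI \otimes_R \cN). \]
This is a relative version of the formal Brauer group of \cite{AM}.

\begin{lemma}\label{lem:am}
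We have $H^i(X, 1 + \cI \otimes_R \cN) = 0$ for $i \neq 2$, and $E$ is a
formal Lie group.
\end{lemma}

\begin{proof}
The sheaf $\cI$ is flat over $R$, and its cohomology on the fibers is
concentrated in degree $2$. Hence $H^2(X,\cI)$ is free of finite rank.
Moreover, for any $R$-module $M$, the cohomology of $\cI \otimes_R M$ is
concentrated in degree $2$, where it equals $H^2(X,\cI) \otimes_R M$.
This computes the cohomology of $1 + \cI \otimes_R \cN$ when $\cN^2 = 0$.

By flatness, $\cN \mapsto 1 + \cI \otimes_R \cN$ is an exact functor. The
vanishing assertion follows by induction on the order of nilpotency, and
implies that $E$ is exact. Also, $E$ commutes with direct sums, and its
tangent space is free of finite rank. These properties characterize the
formal Lie groups \cite[Chap.~II]{Zink}.
\end{proof}

\begin{proposition}\label{prop:tors}
For any $N \geq 1$, the $N$-torsion subgroup scheme $P[N]$ is the kernel
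of a homomorphism from $J$ to an abelian scheme.
\end{proposition}

\begin{proof}
Let $T$ be an artinian local $R$-algebra with residue field $k$ and
maximal ideal $\fm_T$. Let $Z_T \subset X_T$ be the closed subscheme with
ideal $\cI \otimes_R \fm_T$. Since $X$ and $C$ are flat, $Z_T$ is the
scheme-theoretic union of $X_0$ and $C_T$, and these meet along $C_0$.
An invertible sheaf on $Z_T$ is thus the same as a pair of invertible
sheaves on $X_0$ and $C_T$, together with an isomorphism of their
restrictions to $C_0$ (see \cite[Thm.~2.2]{Ferrand}, or
\cite[\S 2.2]{Brion}). As $\cO(C_0)^* = k^*$, this yields
\[ \Pic(Z_T) = \Pic(X_0) \times_{\Pic(C_0)} \Pic(C_T). \]
On the other hand, the surjection $\cO_{X_T}^* \to \cO_{Z_T}^*$ has
kernel $1 + \cI \otimes_R \fm_T$. By Lemma \ref{lem:am}, we obtain an
exact sequence
\begin{equation}\label{eqn:obs}
0 \longrightarrow \Pic(X_T) \longrightarrow \Pic(Z_T)
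\longrightarrow E(\fm_T).
\end{equation}

Let $G$ be the union of those connected components of $J[N]$ whose closed
point lies in $P$. This is a finite flat subgroup scheme of $J$, which
contains $P[N]$. Given $x \in G(T)$, its reduction $x_0$ lies in
$P(k) \subset \Pic(X_0)$. So the pair $(x_0,x)$ is an element of
$\Pic(Z_T)$; let $\varphi_T(x)$ be its image in $E(\fm_T)$. Then
$\varphi_T$ is a group homomorphism, functorial in $T$. By
(\ref{eqn:obs}), we have $\varphi_T(x) = 0$ if and only if $(x_0,x)$
comes from an invertible sheaf on $X_T$. Such a sheaf lifts $x_0$, and
hence defines a point of the open subscheme $P$ of $\bPic_{X/S}$. So
\[ \Kern(\varphi_T) = G(T) \cap P(T) = P[N](T). \]

The quotients of $\cO(G)$ and $\cO(G \times_S G)$ by the powers of their
radicals are finite products of algebras $T$ as above. Hence the maps
$\varphi_T$ define a homomorphism $\varphi : G \to E$. Its kernel is
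$P[N]$, because a closed subscheme of $G$ is determined by its points
with values in these algebras. We conclude by Theorem \ref{thm:formal}
and Lemma \ref{lem:push}.
\end{proof}

\subsection{A projector up to isogeny}
\label{subsec:proj}

To pass from $P[N]$ to $P$, we need a form of Poincar\'e's reducibility
theorem for the possibly non-flat subgroup scheme $P \subset J$.

\begin{lemma}\label{lem:proj}
There exist a homomorphism $e : J \to P$ and an integer $N \geq 1$ such
that $e$ restricts to multiplication by $N$ on $P$.
\end{lemma}

\begin{proof}
The functor of endomorphisms of $J$ is represented by a disjoint union of
finite unramified $S$-schemes: it is unramified by rigidity, and its part
with a given Hilbert polynomial is of finite type, and proper by the
N\'eron extension property. As $J$ is flat and projective, the
endomorphisms that factor through $P$ form a closed subscheme $\cH$.
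Since $R$ is strictly henselian, we have
\[ \cH = \bigsqcup_{f \in \Hom(J_0,P_0)} \Spec(R/I_f) \]
for ideals $I_f \subset \fm$. Clearly, $I_{nf} \subset I_f$ for all
integers $n$.

\smallskip

\noindent
{\it Step 1: we have $I_{pf} \subset p I_f + I_f^2$.}
The lift of $f$ over $R/I_f$ is given by an invertible sheaf $\cL$ on
$(X \times_S J)_{R/I_f}$. The ideal $I_f/(pI_f + I_f^2)$ has square zero
and is killed by $p$. The obstruction to lifting an invertible sheaf is
additive, so $\cL^{\otimes p}$ lifts over $R/(pI_f + I_f^2)$. This yields
a morphism $J \to \bPic_{X/S}$ over that ring, which lifts $pf$ and hence
factors through the open subscheme $P$. After subtracting its value at
the zero section, it becomes a homomorphism by rigidity, since
$P \subset J$.

\smallskip

For a geometric point $s$ of $S$, let $\pi_s \in \End(J_s) \otimes \bQ$
be the projector onto the abelian subvariety $(P_s^0)_{\red}$ which is
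self-adjoint for the canonical polarization $\lambda$ of $J$. Let $\pi_0$
be this projector at the closed point.

\smallskip

\noindent
{\it Step 2: if $n \geq 1$ and $n\pi_s$ is an endomorphism, then it lies
in the component of $\cH$ indexed by $n\pi_0$.}
Let $f$ be the index of its component. As this component is connected,
$f$ is self-adjoint, satisfies $f^2 = nf$, and has the same trace as
$n\pi_s$. So $f/n$ is the self-adjoint projector onto an abelian
subvariety of $P_0$, of dimension $\dim(P_s)$. But $2\dim(P_s)$ is the
first $\ell$-adic Betti number of $X_s$, which does not depend on $s$.
Thus, this subvariety is $(P_0^0)_{\red}$.

\smallskip

\noindent
{\it Step 3: some positive multiple of $\pi_0$ lifts to a homomorphism
$e : J \to P$.}
Applying Step 2 over the finitely many generic points of $S$, we see that
$I_{n\pi_0}$ is nilpotent for $n$ sufficiently divisible.

Next, consider the (possibly empty) $\bQ$-scheme $S[1/p]$. Over it, the
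first direct image of $\cO_X$ is locally free and commutes with base
change \cite[Thm.~5.5]{Deligne}. Using the exponential, it follows that
$P$ is smooth along the zero section there. So the neutral components
form an open abelian subscheme $P^0$ of $P[1/p]$; see also
\cite[Rem.~9.5.21]{Kleiman}. Denote by $i$ its inclusion in $J[1/p]$,
and by $\hat{\imath}$ the dual homomorphism. For $n$ sufficiently
divisible,
$n \, i (\hat{\imath} \lambda i)^{-1} \hat{\imath} \lambda$ is a section
of $\cH$ over $S[1/p]$, with fibers $n\pi_s$. By Step 2, it factors
through $\Spec(R/I_{n\pi_0})$. Hence $I_{n\pi_0}[1/p] = 0$.

We have thus found $n$ such that $I := I_{n\pi_0}$ is nilpotent and
killed by a power of $p$. By Step 1, we have
$I_{p^a n \pi_0} \subset (pR + I)^a I = 0$ for $a \gg 0$. This yields
$e$, lifting $N\pi_0$ where $N := p^a n$. By Step 2 again, $e_s = N\pi_s$
for all $s$.

\smallskip

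\noindent
{\it Step 4: the homomorphism $g := (N - e)|_P : P \to J$ has finite
order.}
Indeed, $g$ vanishes on each $(P_s^0)_{\red}$, and hence on the abelian
scheme $P^0$ over $S[1/p]$. The number of connected components of $P_s$
is bounded. So some positive multiple $g'$ of $g$ vanishes on $P_{\red}$
and on $P[1/p]$. The ideal $\cK \subset \cO_P$ of $\Kern(g')$ is then
nilpotent and killed by a power of $p$. The kernel of the restriction map
$J(P) \to J(\Kern(g'))$ has a finite filtration whose subquotients embed
in the groups $H^0(P, \Lie(J) \otimes_R \cK^j/\cK^{j+1})$, $j \geq 1$.
Thus, this kernel is killed by a power of $p$; and it contains $g'$.

\smallskip

It remains to multiply $e$ and $N$ by the order of $g$.
\end{proof}

\begin{proposition}\label{prop:complete}
$P$ is the kernel of a homomorphism from $J$ to an abelian scheme.
\end{proposition}

\begin{proof}
Let $e$, $N$ be as in Lemma \ref{lem:proj}. By Proposition
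\ref{prop:tors}, there is a homomorphism of abelian schemes
$\psi : J \to B$ with kernel $P[N]$. As $N - e$ sends $J[N]$ to $P[N]$,
there exists $\chi : J \to B$ such that
\[ \chi \circ N = \psi \circ (N - e). \]
Let $x$ be a point of $J$ with values in an $S$-scheme. Locally for the
fppf topology, we may write $x = Ny$; then $\chi(x) = \psi(x - e(y))$. If
$\chi(x) = 0$, then $x - e(y)$ lies in $P$, and hence so does $x$.
Conversely, if $x$ lies in $P$, then so does $x - e(y)$; moreover,
$N(x - e(y)) = Nx - e(x) = 0$. Hence $\chi(x) = 0$.
\end{proof}

\subsection{Henselian bases}
\label{subsec:hens}

We now drop the assumptions of Subsection \ref{subsec:obs} on $R$ and
$k$.

\begin{proposition}\label{prop:hens}
If $R$ is henselian and $X$ is a smooth family over $S$, then
$\bPic^{\tau}_{X/S}$ is the kernel of a homomorphism of abelian schemes.
\end{proposition}

\begin{proof}
In relative dimension at most $1$, the group scheme $\bPic^{\tau}_{X/S}$
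is an abelian scheme. By Lemma \ref{lem:lef}, we may thus assume that $X$
has relative dimension $2$ and contains an admissible divisor $C$. The
pair $(X,C)$ comes from a pair with the same properties over
$S_1 = \Spec(R_1)$, for some finitely generated subring $R_1 \subset R$.
We denote by $P \subset J$ the associated group schemes, over $S_1$ or
any $S_1$-scheme.

Let $s \in S_1$ be the image of the closed point of $S$, and choose a
closed point $t$ in the closure of $s$. Its residue field is finite. So
Proposition \ref{prop:complete} applies over the completion of the strict
henselization of $S_1$ at $t$. It yields a pair $(B,\chi)$, where $B$ is
an abelian scheme, and $\chi : J \to B$ is a homomorphism with kernel
$P$. The functor of isomorphism classes of such pairs is locally of
finite presentation over $S_1$. By Artin approximation
\cite[Thm.~1.12]{Artin}, such a pair exists over the strict
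henselization, and hence over an \'etale neighborhood $U$ of $t$.

The image of $U$ in $S_1$ is open, and therefore contains $s$. As $R$ is
henselian, $U \times_{S_1} S$ has a connected component $S'$ which is a
finite \'etale cover of $S$. We thus have a homomorphism of abelian
schemes $J_{S'} \to B'$ with kernel $P_{S'}$. The Weil restriction
${\rm R}_{S'/S}(B')$ is an abelian scheme over $S$. A point of $J_S$ lies
in the kernel of the adjoint map $J_S \to {\rm R}_{S'/S}(B')$ if and only
if it lies in $P$ after base change to $S'$. By faithful flatness, this
kernel is $P_S$.
\end{proof}

\section{Kernels as Picard schemes}
\label{sec:real}

\subsection{Fixed point schemes}
\label{subsec:fix}

In this section, $R$ is an arbitrary noetherian local ring unless
otherwise stated. We denote by $\fS_d$ and $\fA_d$ the symmetric and
alternating groups. If a finite group $\Gamma$ is perfect, then
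$H^1(\Gamma,M) = \Hom(\Gamma,M) = 0$ for every trivial $\Gamma$-module
$M$; this will be used several times.

\begin{lemma}\label{lem:lat}
For any $N \geq 2$, there exist a finite perfect group $\Gamma$ and
representations $\rho_0, \rho_1 : \Gamma \to \GL_r(\bZ)$, congruent
modulo $N$, whose modules of invariants have rank $0$ and $1$
respectively.
\end{lemma}

\begin{proof}
Let $d := N^2$. The group $\fS_d$ acts on
\[ L := \Big\{ x \in \bQ^d \ \Big|\ \sum_i x_i = 0, \quad
N x_i \in \bZ, \quad x_i - x_j \in \bZ \ \text{ for all } i,j \Big\}, \]
one of the lattices introduced by Coxeter in \cite{Coxeter}. Consider the
vector $t \in L$ and the linear form $\ell : L \to \bZ$ defined by
\[ t := \Big( \frac{1}{N}, \ldots, \frac{1}{N}, \frac{1}{N} - N \Big),
\qquad \ell(x) := N x_1. \]
Then $\ell(t) = 1$. Moreover, $\sigma t - t \in NL$ and
$\sigma \ell - \ell \in N \Hom(L,\bZ)$ for all $\sigma \in \fS_d$.

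Let $\gamma$ be the endomorphism of the group $\bigwedge L$ given by the
sum of the exterior product with $t$ and the contraction with $\ell$.
Then $\gamma^2 = \ell(t) = 1$. So $\gamma$ induces an isomorphism of
lattices $\bigwedge^{\rm odd} L \to \bigwedge^{\rm even} L$, which is
$\fS_d$-equivariant modulo $N$. On the other hand, $L \otimes \bQ$ is the
standard representation of $\fS_d$. Its $i$th exterior power is
irreducible and non-trivial for $1 \leq i \leq d-1$ (see
\cite[Prop.~3.12]{FH}). Thus, the invariants of $\bigwedge^{\rm odd} L$
and $\bigwedge^{\rm even} L$ have rank $0$ and $1$.

Finally, embed $\fS_d$ in the perfect group $\Gamma := \fA_{d+2}$, and
induce both representations to $\Gamma$. This preserves the congruence
and the ranks of the invariants.
\end{proof}

\begin{proposition}\label{prop:fix}
Let $v : A \to B$ be a homomorphism of abelian schemes over $S$. Then
$\Kern(v)$ is isomorphic to the fixed point scheme of a finite perfect
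group acting on an abelian scheme by group automorphisms.
\end{proposition}

\begin{proof}
We first replace $v$ with a surjective equivariant homomorphism, in two
steps.

\smallskip

\noindent
{\it Step 1: modifying the target.}
Choose $w$, $N$ as in Lemma \ref{lem:inv}, and let $\varepsilon := vw$.
Then $\varepsilon^2 = N \varepsilon$ and $\varepsilon v = Nv$. Choose
$\Gamma$, $\rho_0$, $\rho_1$ as in Lemma \ref{lem:lat}. For
$g \in \Gamma$, define an endomorphism of $B' := B^r$ by
\[ \rho(g) := \rho_0(g) + \frac{\rho_1(g) - \rho_0(g)}{N} \, \varepsilon. \]
In $\End(B') \otimes \bQ$, we have
$\rho(g) = \rho_0(g)(1 - \varepsilon/N) + \rho_1(g)\,\varepsilon/N$,
where $\varepsilon/N$ is an idempotent commuting with integer matrices.
Hence $\rho$ is an action of $\Gamma$ on $B'$.

Let $z \in \bZ^r$ generate the invariants of $\rho_1$, and set
$v' := (z_1 v, \ldots, z_r v) : A \to B'$. Since $z$ is primitive, we
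have $\Kern(v') = \Kern(v)$. Also, $\rho(g) v' = v'$ for all $g$. Let
$\nu := \sum_g \rho(g)$. As $\sum_g \rho_0(g) = 0$, we have
$N \nu = \big( \sum_g \rho_1(g) \big) vw$. The columns of
$\sum_g \rho_1(g)$ are integer multiples of $z$, so $N\nu$ factors
through $v'$.

\smallskip

\noindent
{\it Step 2: modifying the source.}
Let $B''$ be the quotient of $\prod_{g \in \Gamma} B'$ by the diagonal
copy of $B'$. We let $\Gamma$ act on $B''$ by left translation of the
indices only. The diagonal is a direct factor, on which $\Gamma$ acts
trivially. So for any $S$-scheme $T$, the long exact sequence of group
cohomology shows that $B''(T)^{\Gamma}$ embeds in
$\Hom(\Gamma,B'(T)) = 0$. The formula
\[ \theta((b_g)_{g \in \Gamma}) :=
\sum_{g \in \Gamma} \big( |\Gamma| \rho(g) - \nu \big) b_g \]
vanishes on the diagonal, and defines a homomorphism
$\theta : B'' \to B'$ which is equivariant for the action $\rho$ on the
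target. Let $A' := A \times_S B''$, where $\Gamma$ acts trivially on $A$,
and let
\[ u : A' \longrightarrow B', \qquad (a,b) \longmapsto v'(a) + \theta(b). \]
Then $u$ is equivariant. It is surjective, since its image contains those
of $N\nu$ and $|\Gamma| - \nu$. As $(B'')^{\Gamma} = 0$, we have
\begin{equation}\label{eqn:surj}
\Kern(u)^{\Gamma} = \Kern(v') = \Kern(v).
\end{equation}

\smallskip

\noindent
{\it Step 3: the kernel of $u$.}
Applying Lemma \ref{lem:inv} to $u$, summing over $\Gamma$ and taking a
multiple, we obtain an equivariant homomorphism $w' : B' \to A'$ such
that $u w' = d$ for some integer $d \geq 5$. Consider the complex
\[ B' \stackrel{\alpha}{\longrightarrow} A' \times_S (B')^d
\stackrel{\beta}{\longrightarrow} B', \]
where $\alpha(b) := (-w'(b), b, \ldots, b)$ and
$\beta(a,b_1,\ldots,b_d) := u(a) + b_1 + \cdots + b_d$. It is equivariant
under the perfect group $\Gamma \times \fA_d$, where $\fA_d$ permutes the
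$b_i$. Forgetting $b_d$ identifies $\Kern(\beta)$ with
$A' \times_S (B')^{d-1}$, and the coordinate $b_1$ is a retraction of
$\alpha$. So
\[ D := \Kern(\beta)/\alpha(B') \cong A' \times_S (B')^{d-2} \]
is an abelian scheme with an action of $\Gamma \times \fA_d$, and
$D(T) = \Kern(\beta)(T)/\alpha(B'(T))$ for all $T$. Since
$H^1(\fA_d,B'(T)) = 0$, the group $D(T)^{\fA_d}$ is the quotient of
\[ \{ (a,b,\ldots,b) \mid a \in A'(T),\ b \in B'(T),\ u(a) + d b = 0 \} \]
by $\alpha(B'(T))$. The map $(a,b,\ldots,b) \mapsto a + w'(b)$ identifies
this quotient with $\Kern(u)(T)$, equivariantly for $\Gamma$. By
(\ref{eqn:surj}), we conclude that
$D^{\Gamma \times \fA_d} \cong \Kern(v)$.
\end{proof}

\subsection{Free quotients}
\label{subsec:quot}

We recall the Godeaux--Serre construction (see \cite{Serre,Raynaud}). Let
$\Gamma$ be a non-trivial finite group, $n \geq 3$ an integer, and $\bP$
the projective space over $S$ associated with $n+1$ copies of the regular
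representation. The locus where $\Gamma$ does not act freely has
codimension at least $n+1$ in each fiber. The complement of its image is
a smooth open subscheme of the projective $S$-scheme $\bP/\Gamma$. By
Bertini's theorem on the closed fiber (\cite{Poonen} if $k$ is finite)
and lifting of equations, we may cut $\bP/\Gamma$ by hypersurfaces to get
a smooth projective subscheme of relative dimension $n$, contained in
this open subscheme. Its preimage is a smooth complete intersection
$Z \subset \bP$, on which $\Gamma$ acts freely. The geometric fibers of
$Z$ are connected and satisfy $H^1(Z_s,\cO) = 0$; moreover,
$\Pic(Z_s) = \bZ$ by \cite[Exp.~XII, Cor.~3.7]{SGA2}.

\begin{proposition}\label{prop:quot}
Assume that $\Gamma$ is perfect, and acts on an abelian scheme $D$ by
group automorphisms. Let $\Gamma$ act on the dual abelian scheme $\wD$ by
the contragredient action. Then $X := (\wD \times_S Z)/\Gamma$ is a
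smooth family, and $\bPic^{\tau}_{X/S} \cong D^{\Gamma}$.
\end{proposition}

\begin{proof}
Let $X' := \wD \times_S Z$. The action of $\Gamma$ on $X'$ is free, so
$X$ is a smooth family and the quotient map $\pi : X' \to X$ is a
$\Gamma$-torsor.

We claim that the pull-back
$D = \bPic^{\tau}_{\wD/S} \to \bPic^{\tau}_{X'/S}$ is an isomorphism.
After an \'etale base change, $Z$ has a section, which yields a
retraction of that map. By the above properties of the $Z_s$, the kernel
of this retraction has trivial geometric fibers (as schemes). Its zero
section is then a surjective open immersion, and the claim follows.

We thus obtain a homomorphism
$\pi^* : \bPic^{\tau}_{X/S} \to D^{\Gamma}$. Let $T$ be an $S$-scheme. An
invertible sheaf on $X_T$ with trivial pull-back to $X'_T$ is given by a
class in $H^1(\Gamma,\cO(X'_T)^*) = \Hom(\Gamma,\cO(T)^*) = 0$. Hence
$\pi^*$ is a monomorphism. Conversely, a point of $D^{\Gamma}(T)$ is
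represented by an invertible sheaf $\cL$ on $\wD_T$, rigidified along the
zero section, and isomorphic to all its translates under $\Gamma$. As
$\Gamma$ fixes the zero section and rigidified sheaves have no
non-trivial automorphisms, $\cL$ has a $\Gamma$-linearization. So its
pull-back to $X'_T$ descends to $X_T$. The resulting sheaf is numerically
trivial on the fibers, because $\pi$ is finite and surjective. Thus,
$\pi^*$ is an isomorphism.
\end{proof}

\medskip

\noindent
{\sc Proof of Theorem \ref{thm:main}}.
The implication (i)$\Rightarrow$(ii) is Proposition \ref{prop:hens}.
Proposition \ref{prop:fix} shows that (ii) implies (iii), with a
non-trivial perfect group; so (ii) also implies (i) by Proposition
\ref{prop:quot}. Next, (iii) implies (ii), since $D^{\Gamma}$ is the
kernel of
\[ D \longrightarrow \prod_{g \in \Gamma} D, \qquad
x \longmapsto (gx - x)_{g \in \Gamma}. \]
Finally, the families of Proposition \ref{prop:quot} have arbitrarily
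large relative dimension. By Lemma \ref{lem:lef}, we may cut them down to
any relative dimension $n \geq 2$ without changing $\bPic^{\tau}$.
\qed

\begin{remark}\label{rem:hens}
The henselian assumption was used only for the implication
(i)$\Rightarrow$(ii). We do not know whether that implication holds over
every noetherian local ring.
\end{remark}

\subsection{Finite group schemes}
\label{subsec:finite}

We assume again that $R$ is henselian.

\begin{corollary}\label{cor:fin}
A finite $S$-group scheme is isomorphic to $\bPic^{\tau}_{X/S}$ for some
smooth family $X$ if and only if it is the kernel of a homomorphism of
finite flat group schemes.
\end{corollary}

\begin{proof}
Such a kernel satisfies condition (ii) of Theorem \ref{thm:main}, by
Raynaud's embedding theorem and Lemma \ref{lem:push}. Conversely, let
$v : A \to B$ have finite kernel, and let $w$, $N$ be as in Lemma
\ref{lem:inv}. Then $N - wv$ sends $A$ to $\Kern(v)$, and hence is zero.
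So $\Kern(v)$ is the kernel of $A[N] \to B[N]$.
\end{proof}

\begin{examples}\label{ex:cyc}
Let $k$ have characteristic $p > 0$. For an ideal $\fa \subset \fm$, let
$P_{\fa}$ be the closed subgroup scheme of $(\bZ/p\bZ)_S$ consisting of
the zero section and $p-1$ copies of $\Spec(R/\fa)$. It is a closed
subgroup scheme of an abelian scheme, and it is flat only when $\fa = 0$.

\smallskip

\noindent
(i) If $pR = 0$, then \emph{every $P_{\fa}$ is $\bPic^{\tau}$ of a smooth
family of surfaces}. Indeed, write $\fa = (a_1,\ldots,a_m)$. The
equations $x_i^p = a_i^{p-1} x_i$ define a finite flat subgroup scheme
$H \subset \bG_{a,S}^m$, and $P_{\fa}$ is the kernel of the homomorphism
$\bZ/p\bZ \to H$ which sends $1$ to $(a_1,\ldots,a_m)$.

\smallskip

\noindent
(ii) Let $R$ be a complete discrete valuation ring of characteristic $0$,
and $\fa = (a) \neq 0$. Then \emph{$P_{\fa}$ is $\bPic^{\tau}$ of a
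smooth family if and only if $a^{p-1}$ divides $p$}.

To see this, recall from \cite{TO} that the finite flat group schemes of
order $p$ have algebras $R[x]/(x^p - bx)$, with zero section $x = 0$,
where $b$ may be any divisor of $p$. If $a^{p-1}$ divides $p$, we take
$b = a^{p-1}$; the point $x = a$ then defines a homomorphism from
$\bZ/p\bZ$ with kernel $P_{\fa}$.

Conversely, assume that $P_{\fa}$ is the kernel of a homomorphism of
finite flat group schemes $G \to H$. The neutral component $G^0$ meets
$P_{\fa}$ trivially, and hence embeds in $H$. Dividing $G$ and $H$ by
$G^0$, we may assume that $G$ is \'etale, and then that $G = \bZ/p\bZ$.
We may further replace $H$ with the closure of the image of the generic
fiber, which has order $p$. The image of $1$ is then a root of
$x^p - bx$ which generates $\fa$. So $(a^{p-1}) = (b)$, and this ideal
contains $p$.
\end{examples}

\end{document}
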